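\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Quantile CLTs for Self-Similar Processes]{Necessary and Sufficient Conditions for Empirical Quantile CLTs for Self-Similar Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuelbs and Zinn proved a CLT on $[0,T]$ for the empirical quantiles of independent copies of a self-similar process, under five assumptions. We show that for every cadlag self-similar process this CLT is equivalent to the CLT on $[1,2]$, and to a weighted CLT on $(0,\infty)$. We then give necessary and sufficient conditions for it to hold with a nondegenerate limit. For Gaussian inputs they reduce to one entropy integral. For inputs with stationary increments we find the optimal condition on the tail of the supremum.
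\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent copies of a real valued input process $X=\{X(t):t\ge0\}$. Put
\[
F(t,x)=P(X(t)\le x),\qquad F_n(t,x)=\frac1n\sum_{j=1}^n1_{\{X_j(t)\le x\}},
\]
and let $\nu_n=\sqrt n(F_n-F)$ be the empirical process. For $0<\alpha<1$ the quantiles and their sample versions are
\[
\tau_\alpha(t)=\inf\{x:F(t,x)\ge\alpha\},\qquad \tau^n_\alpha(t)=\inf\{x:F_n(t,x)\ge\alpha\}.
\]
We study the empirical quantile process
\[
W_n(t,\alpha)=\sqrt n\,\bigl(\tau^n_\alpha(t)-\tau_\alpha(t)\bigr).
\]

Swanson \cite{Sw1} proved a CLT for the median of independent Brownian motions started at zero. In \cite{Sw2} he treated other fixed levels with a random starting point. Kuelbs, Kurtz and Zinn \cite{KKZ} found sufficient conditions for $\nu_n$ to satisfy the CLT uniformly in $(t,x)$, and Kuelbs and Zinn \cite{KZ1} passed from $\nu_n$ to $W_n$ by the method of Vervaat \cite{V}. The CLT for $\nu_n$ can fail near $t=0$, as it does for Brownian motion. Theorem 1 of \cite{KZ2} overcomes this by scaling. It gives the CLT for $W_n$ on $[0,T]\times I$, for closed intervals $I\subset(0,1)$, under the following assumptions.
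\begin{itemize}
\item[(A-1)] $X$ has cadlag paths and is self-similar with index $H>0$.
\item[(A-2)] For $t>0$, $X(t)$ has a positive, symmetric, unimodal density.
\item[(A-3)] $\nu_n$ satisfies the CLT on $[1,2]\times\R$.
\item[(A-4)] $W_n$ satisfies the CLT on $[1,2]\times I$.
\item[(A-5)] The tail of $\sup_{1\le t\le2}|X(t)|$ is bounded by a negative power.
\end{itemize}
That paper verifies the assumptions for several examples, including fractional Brownian motions and symmetric stable L\'evy processes, and leaves open how widely the CLT holds. For fractional Brownian motion, Kevei and Mason \cite{KM1,KM2} obtained strong approximations and Bahadur--Kiefer representations.

Here we determine which processes satisfying (A-1) obey the CLT. Theorem \ref{t1} shows that (A-2), (A-3) and (A-5) can all be deleted, that (A-4) is necessary as well as sufficient, and that the conclusion extends to all $t>0$ with a weight. The main tool is an inequality of Hoffmann-J{\o}rgensen type for sample quantiles. It turns boundedness in probability into a sub-Gaussian tail bound, with no assumption on the distribution. Theorem \ref{t2} characterizes the nondegenerate CLT in terms of the law of $X(1)$ and the process $\nu_n$. Both theorems allow $I$ to be a single level, such as the median.

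One might hope that the CLT holds whenever the limiting Gaussian process is continuous. This is false in general (Section \ref{s7}), but Theorem \ref{t3} proves it for Gaussian inputs and so gives an explicit criterion for them. The proof shows that a class of half-spaces under a Gaussian measure is Donsker as soon as it is pre-Gaussian. The closest result we know is the uniform Dvoretzky--Kiefer--Wolfowitz inequality of Bartl and Mendelson \cite{BM}. Its bound exceeds $n^{-1/2}$ by a power of $\log n$, so it does not give a CLT. Finally, Theorem \ref{t4} shows that for inputs with stationary increments, slightly more than a logarithmic moment of the supremum suffices, and that our tail condition cannot be weakened. As in \cite{KZ2}, levels tending to $0$ or $1$ are not considered.

\section{Definitions, Notation, and Statements of Results}

\begin{defin}
Random elements $Z_n$ of $\ell_\infty(S)$ \emph{satisfy the CLT} in $\ell_\infty(S)$ if they converge weakly, in the sense of outer expectations, to a centered Radon Gaussian measure, which may be degenerate.
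\end{defin}

By \cite[Theorems 1.5.4 and 1.5.6]{VW}, this holds exactly when the finite dimensional distributions have centered Gaussian limits and $Z_n$ is asymptotically tight. Given the first condition, the second means that for each $\eta>0$ there is a finite partition of $S$ such that, for large $n$, the outer probability that $Z_n$ oscillates by more than $\eta$ on some cell is below $\eta$.

A class of sets is \emph{Donsker} if the empirical process indexed by it satisfies the CLT. It is \emph{pre-Gaussian} if the Gaussian process with the same covariance has a version that is bounded and uniformly continuous for its own $L_2$ distance.

\begin{defin}
$X$ is \emph{$H$-self-similar} if $X(c\,\cdot)$ and $c^HX(\cdot)$ have the same law for each $c>0$.
\end{defin}

\begin{notat}
Assumption (A-1) is in force throughout, so $X(0)=0$ almost surely. The $X_j$ are the coordinates of a product of spaces of cadlag paths. We fix $T>0$ and
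\[
J=[1,2],\qquad I=[a,b],\quad 0<a\le b<1,\qquad \kappa=\min(a,1-b).
\]
Write $F(x)=F(1,x)$, $Q(\alpha)=\tau_\alpha(1)$ and $K=[Q(a),Q(b)]$, so that $\tau_\alpha(t)=t^HQ(\alpha)$. For $t>0$ put
\[
Y(t)=t^{-H}X(t),\qquad \bar\nu_n(t,x)=\nu_n(t,t^Hx).
\]
Let $G$ be the centered Gaussian process with covariance
\[
\E\,G(s,x)G(t,y)=P(Y(s)\le x,\,Y(t)\le y)-F(x)F(y).
\]
The processes $Y(e^s)$ and $G(e^s,x)$ are stationary in $s$. For $B\subset\R$, $\cC(B)$ is the class of sets $\{Y(t)\le x\}$ with $t\in J$ and $x\in B$. We write $\|\cdot\|_S$ for the supremum norm over $S$, and $o_P(1)$ refers to outer probability. The constants $c,C$ may change from line to line. By one-sided continuity in $t$, $x$ and $\alpha$, the suprema whose distributions we estimate reduce to countable ones.
\end{notat}

\begin{thm}\label{t1}
Assume only (A-1). Let $\epsilon>0$ and $w_\epsilon(t)=t^H\max(t,1/t)^\epsilon$. The following are equivalent.
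\begin{itemize}
\item[(i)] $W_n$ satisfies the CLT in $\ell_\infty(J\times I)$.
\item[(ii)] $W_n$ satisfies the CLT in $\ell_\infty([0,T]\times I)$.
\item[(iii)] $W_n/w_\epsilon$ satisfies the CLT in $\ell_\infty((0,\infty)\times I)$.
\end{itemize}
When they hold, define $q(\alpha)\ge0$ by letting $q(\alpha)^2\alpha(1-\alpha)$ be the variance of the limit of $W_n(1,\alpha)$. Then the limit of $W_n$ is
\begin{equation}\label{limit}
\tilde G(0,\alpha)=0,\qquad \tilde G(t,\alpha)=t^Hq(\alpha)\,G(t,Q(\alpha)),\quad t>0.
\end{equation}
\end{thm}

We say that the \emph{quantile CLT} holds for $I$ if these conditions hold. It is \emph{nondegenerate} if $q>0$ on $I$. The next theorem uses three conditions.
\begin{itemize}
\item[(B-1)] $F$ has a finite, positive, two-sided derivative $f$ at each point of $K$, and $f$ is continuous on $K$.
\item[(B-2)] $\cC(K)$ is Donsker.
\item[(B-3)] For $x=Q(a)$ and $x=Q(b)$, and each $R>0$,
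\[
\sup_{t\in J,\,|u|\le R}\bigl|\bar\nu_n(t,x+u/\sqrt n)-\bar\nu_n(t,x)\bigr|=o_P(1).
\]
\end{itemize}

\begin{thm}\label{t2}
The nondegenerate quantile CLT holds for $I$ if and only if (B-1), (B-2) and (B-3) hold, and then $q(\alpha)=1/f(Q(\alpha))$. In particular, it holds for every $I$ if and only if (B-1) and (B-2) hold for every $I$.
\end{thm}

\begin{thm}\label{t3}
Let $X$ be centered, Gaussian and sample continuous, with $\E X(1)^2=1$. Let $N(\delta)$ be the least number of balls of radius $\delta$ that cover $J$ in the distance $d(s,t)=\|Y(s)-Y(t)\|_2$.

(i) The quantile CLT holds for $I$ if and only if
\begin{equation}\label{entropy}
\int_0^1\sqrt{\frac{\log N(\delta)}{\delta}}\,d\delta<\infty.
\end{equation}
Condition \eqref{entropy} is also equivalent to (A-3).

(ii) Assume \eqref{entropy}. Let $g:(0,\infty)\to[1,\infty)$ be nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$. Then $W_n(t,\alpha)/(t^Hg(t))$ satisfies the CLT in $\ell_\infty((0,\infty)\times I)$ if
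\begin{equation}\label{weight}
g(t)^2/\log|\log t|\to\infty\quad\text{as }t\to0\text{ and as }t\to\infty.
\end{equation}
If $\E Y(1)Y(t)\to0$ as $t\to\infty$, then \eqref{weight} is also necessary.
\end{thm}

\begin{rem}
The necessity in (ii) applies to fractional Brownian motion. Thus $\epsilon=0$ is not allowed in Theorem \ref{t1}.
\end{rem}

\begin{thm}\label{t4}
Let $M=\sup_{0\le t\le1}|X(t)|$.

(i) Suppose $X$ has stationary increments and $F$ has a continuous positive derivative on a neighborhood of $K$. The quantile CLT holds for $I$ if
\begin{equation}\label{logtail}
\int_1^\infty\sqrt{\frac{P(\log M>u)}{u}}\,du<\infty.
\end{equation}

(ii) Let $0<H<1$, and let $\psi:[0,\infty)\to[0,1]$ decrease to zero with $\int_1^\infty\sqrt{\psi(u)/u}\,du=\infty$. There is a symmetric, sample continuous, $H$-self-similar process with stationary increments such that $X(1)$ has a smooth positive density,
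\[
P(\log M>u)\le\psi(u)+Ce^{-u/2}\qquad(u\ge0),
\]
and the quantile CLT fails for $I=\{1/2\}$.
\end{thm}

\begin{rem}
Condition \eqref{logtail} holds if $\E(\log^+M)^{1+\epsilon}<\infty$ for some $\epsilon>0$, and hence under (A-5). Taking $\psi(u)=1/(u\log^2u)$ for large $u$ shows that $\E\log^+M<\infty$ is not enough.
\end{rem}

\section{Proof of Theorem \ref{t1}}

\subsection{Some Lemmas and a Proposition}

For $\lambda>0$ let
\[
p_n(\lambda)=P\Bigl(\sup_{t\in J,\,\alpha\in I}|\tau^n_\alpha(t)-\tau_\alpha(t)|>\lambda\Bigr).
\]
The first lemma says that a large deviation in the whole sample forces one in a fixed fraction of its blocks. Averaging over permutations to produce independent blocks is an idea of Hoeffding \cite{H}.

\begin{lem}\label{blocks}
Let $\rho=\kappa^2/128$. If $1\le m\le n/2$, then
\[
p_n(\lambda)\le\bigl(2p_m(\lambda)^\rho\bigr)^{\lfloor n/m\rfloor}.
\]
\end{lem}

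\begin{proof}
Suppose at most $n\beta$ of $n$ indices are marked, where $\kappa\le\beta\le1-\kappa$. Let $V$ count the marked indices in a uniformly chosen subset of size $m$. We claim that
\begin{equation}\label{hyper}
P(V<m\beta)\ge\rho.
\end{equation}
Let $p\le\beta$ be the marked fraction. If $p\le\kappa/2$, then Markov's inequality gives \eqref{hyper}. Otherwise $p(1-p)\ge\kappa/4$, and $D=V-mp$ satisfies
\[
\E D^2=mp(1-p)\frac{n-m}{n-1}\ge\frac{m\kappa}8.
\]
The expectation of a convex function of $V$ is at most its value for sampling with replacement \cite[Theorem 4]{H}. Hence $\E D^4\le 3m^2/16+m/4\le m^2/2$. By H\"older's inequality and $\E D=0$,
\[
\frac{(\E D^2)^3}{\E D^4}\le(\E|D|)^2=4(\E D^-)^2\le4\,\E D^2\,P(D<0).
\]
So $P(D<0)\ge\rho$, which proves \eqref{hyper}.

Call a set of indices \emph{bad} if the quantiles computed from it differ from $\tau_\alpha(t)$ by more than $\lambda$ somewhere on $J\times I$. Fix a sample for which $\{1,\dots,n\}$ is bad, and a point $(t,\alpha)$ where this happens. If $\tau^n_\alpha(t)>\tau_\alpha(t)+\lambda$, mark the $j$ with $X_j(t)\le\tau_\alpha(t)+\lambda$ and take $\beta=\alpha$. If $\tau^n_\alpha(t)<\tau_\alpha(t)-\lambda$, mark the $j$ with $X_j(t)\ge\tau_\alpha(t)-\lambda$ and take $\beta=1-\alpha$. In both cases at most $n\beta$ indices are marked, and a set of size $m$ with fewer than $m\beta$ marked indices is bad.

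Now use an independent uniform permutation to form $r=\lfloor n/m\rfloor$ disjoint blocks of size $m$, and let $Z$ count the bad blocks. Unconditionally, $Z$ is binomial with parameters $r$ and $p_m(\lambda)$. Given a bad sample, its mean is at least $\rho r$ by \eqref{hyper}. For $z\ge1$, the conditional Jensen inequality gives
\[
p_n(\lambda)\,z^{\rho r}\le\E z^Z\le(1+zp_m(\lambda))^r.
\]
Take $z=1/p_m(\lambda)$, or let $z\to\infty$ if $p_m(\lambda)=0$.
\end{proof}

\begin{prop}\label{tail}
If the sequence $\|W_n\|_{J\times I}$ is bounded in probability, there is $c>0$ such that for all $n\ge1$ and $u>0$,
\[
P(\|W_n\|_{J\times I}>u)\le e^{2-c\min(u^2,n)}.
\]
\end{prop}

\begin{proof}
Choose $R\ge1$ such that $2p_m(R/\sqrt m)^\rho\le e^{-1}$ for every $m$. Let $c=1/(2R^2)$ and $m=\lceil nR^2/u^2\rceil$. Then $u/\sqrt n\ge R/\sqrt m$. Since $m\le1+nR^2/u^2$, we also have $n/m\ge c\min(u^2,n)$. If $n/m\ge2$, Lemma \ref{blocks} gives $p_n(u/\sqrt n)\le e^{1-n/m}$. If $n/m<2$, the claimed bound exceeds one.
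\end{proof}

The next lemma takes the place of (A-5).

\begin{lem}\label{growth}
For each $\epsilon>0$, $\sup_{t>0}|X(t)|/w_\epsilon(t)<\infty$ almost surely.
\end{lem}

\begin{proof}
The sequence $Z_k=\log(1+2^{-kH}\|X\|_{[0,2^k]})$, $k\in\mathbb Z$, is finite and stationary. Since $\|X\|_{[0,2^k]}$ increases with $k$, we have $Z_{k+1}-Z_k\ge-H\log2$. The ergodic theorem applies to a stationary sequence that is bounded below. Applied to these increments, it shows that $Z_k/k$ has almost sure limits in $(-\infty,\infty]$ as $k\to\pm\infty$. Both limits are zero, because $Z_k/k\to0$ in probability. Finally, $|X(t)|\le2^{kH}e^{Z_k}$ for $2^{k-1}\le t\le2^k$.
\end{proof}

We also need to pass between quantiles and distribution functions. For $t>0$, and $n$ large enough that $0<\alpha+v/\sqrt n<1$, put
\begin{align*}
A_n(t,\alpha,v)&=\sqrt n\,\bigl(t^{-H}\tau^n_{\alpha+v/\sqrt n}(t)-Q(\alpha)\bigr),\\
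B_n(t,\alpha,u)&=\sqrt n\,\bigl(F_n(t,t^H(Q(\alpha)+u/\sqrt n))-\alpha\bigr).
\end{align*}
Both are nondecreasing in the last variable, $A_n(t,\alpha,0)=t^{-H}W_n(t,\alpha)$, and
\begin{equation}\label{switch}
A_n(t,\alpha,v)\le u\quad\Longleftrightarrow\quad v\le B_n(t,\alpha,u).
\end{equation}
The following is a local form of Vervaat's lemma \cite{V}.

\begin{lem}\label{invert}
Let $S\subset(0,\infty)\times I$, and let $q(\alpha)$ lie between two positive constants on $S$. Let $Z_n$ be random functions on $S$ with $\|Z_n\|_S$ bounded in probability. Then the expansions
\begin{align}
A_n(t,\alpha,v)&=q(\alpha)\bigl(v-Z_n(t,\alpha)\bigr)+o_P(1),\label{expA}\\
B_n(t,\alpha,u)&=Z_n(t,\alpha)+u/q(\alpha)+o_P(1)\label{expB}
\end{align}
are equivalent, where the errors are uniform over $S$ and over bounded sets of $v$ or $u$.
\end{lem}

\begin{proof}
Fix $\eta>0$ and suppress $(t,\alpha)$. Assume \eqref{expA} and put $v_\pm=Z_n+u/q\pm\eta$. These are uniformly bounded in probability. So with probability tending to one, $A_n(v_-)<u<A_n(v_+)$ for all $(t,\alpha)\in S$ and all $u$ in a given bounded set. By \eqref{switch}, $v_-\le B_n(u)<v_+$. Conversely, assume \eqref{expB} and put $u_\pm=q(v-Z_n)\pm\eta$. In the same way $B_n(u_-)<v<B_n(u_+)$, so $u_-<A_n(v)\le u_+$.
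\end{proof}

The last lemma collects facts about a single level that go back to Smirnov \cite{Sm} and Ghosh \cite{Gh}.

\begin{lem}\label{point}
Suppose $W_n(1,\alpha)$ converges in law to a centered normal variable with variance $q(\alpha)^2\alpha(1-\alpha)>0$. Then $F(Q(\alpha))=\alpha$ and $F'(Q(\alpha))=1/q(\alpha)$. For each $t>0$, \eqref{expA} holds on $S=\{(t,\alpha)\}$ with $Z_n=\bar\nu_n(t,Q(\alpha))$.
\end{lem}

\begin{proof}
Let $\pi_n(u)=F(Q(\alpha)+u/\sqrt n)$. By \eqref{switch}, $P(W_n(1,\alpha)\le u)$ is the probability that a binomial variable with parameters $n$ and $\pi_n(u)$ is at least $n\alpha$. Its limit lies in $(0,1)$, so $\pi_n(u)\to\alpha$. The normal approximation then gives $\sqrt n(\pi_n(u)-\alpha)\to u/q(\alpha)$. Taking $u=0,\pm1$ and using the monotonicity of $F$ proves the first two claims.

The variable $B_n(t,\alpha,u)-B_n(t,\alpha,0)$ has mean tending to $u/q(\alpha)$ and variance tending to zero. By monotonicity in $u$, \eqref{expB} follows. Now apply Lemma \ref{invert}.
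\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}
The processes $W_n(ct,\alpha)$ and $c^HW_n(t,\alpha)$ have the same law. So (ii), restricted to $[T/2,T]$, implies (i). Clearly (iii) implies (i). Since $w_H$ is bounded on $(0,T]$, condition (iii) with $\epsilon=H$ implies (ii). It remains to deduce (iii), for every $\epsilon>0$, from (i).

If $q(\alpha)>0$, Lemma \ref{point} gives
\[
W_n(t,\alpha)=-t^Hq(\alpha)\bar\nu_n(t,Q(\alpha))+o_P(1)
\]
at each point. If $q(\alpha)=0$, this holds by scaling. Hence all finite dimensional distributions converge to those of \eqref{limit}.

Let $J_k=[2^k,2^{k+1}]$. By scaling, $W_n/w_\epsilon$ is asymptotically tight on each $J_k\times I$. By Lemma \ref{growth} it is almost surely bounded on $(0,\infty)\times I$. So it suffices to prove that, for $w=w_\epsilon$ and each $\eta>0$,
\begin{equation}\label{ends}
\lim_{k_0\to\infty}\limsup_{n\to\infty}P\Bigl(\sup_{|k|\ge k_0}\|W_n/w\|_{J_k\times I}>\eta\Bigr)=0,
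\end{equation}
since the blocks with $|k|\ge k_0$ can then form one cell of the partition.

On $J_k$ we have $w_\epsilon\ge2^{kH+\epsilon(|k|-1)}$. By scaling and Proposition \ref{tail}, the blocks with $k_0\le|k|\le n$ contribute at most
\[
\sum_{|k|\ge k_0}\exp\bigl(2-c\eta^24^{\epsilon(|k|-1)}\bigr)+(2n+1)e^{2-cn}.
\]
This tends to zero when $n\to\infty$ and then $k_0\to\infty$.

For the other blocks, let $L_j=\sup_{t>0}|X_j(t)|/w_{\epsilon/2}(t)$. By Lemma \ref{growth} we can choose $\ell\ge\|Q\|_I$ with $P(L_1>\ell)<\kappa$. With probability tending to one, fewer than $\kappa n$ of $L_1,\dots,L_n$ exceed $\ell$. On that event $|\tau^n_\alpha(t)|\le\ell w_{\epsilon/2}(t)$ for all $t>0$ and $\alpha\in I$. Therefore
\[
\sup_{|k|>n}\|W_n/w_\epsilon\|_{J_k\times I}\le2\ell\sqrt n\,2^{-\epsilon n/2}\to0,
\]
and \eqref{ends} follows.
\end{proof}

\section{Proof of Theorem \ref{t2}}

By Theorem \ref{t1} we may work on $J\times I$.

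\subsection{Sufficiency}

Assume (B-1), (B-2) and (B-3), and put $q(\alpha)=1/f(Q(\alpha))$. Then $F(Q(\alpha))=\alpha$ on $I$. With $x=Q(\alpha)$,
\begin{equation}\label{splitB}
B_n(t,\alpha,u)=\bar\nu_n(t,x+u/\sqrt n)+\sqrt n\bigl(F(x+u/\sqrt n)-F(x)\bigr).
\end{equation}
The last term is $uf(x)+o(1)$, uniformly for $x\in K$ and bounded $u$. This follows from the mean value theorem inside $K$ and from differentiability at its endpoints.

The first term is $\bar\nu_n(t,x)+o_P(1)$, uniformly. When $x+u/\sqrt n\in K$, this is the asymptotic equicontinuity in $L_2$ given by (B-2) \cite[Example 1.5.10]{VW}. Otherwise, compare both points with the endpoint of $K$ between them and use (B-3).

Thus \eqref{expB} holds on $J\times I$ with $Z_n=\bar\nu_n(t,Q(\alpha))$. Lemma \ref{invert} gives $W_n=-t^Hq(\alpha)Z_n+o_P(1)$ uniformly, and the CLT follows from (B-2).

\subsection{Necessity}

Assume the nondegenerate CLT. By Lemma \ref{point}, $F(Q(\alpha))=\alpha$ and $F'(Q(\alpha))=1/q(\alpha)$ for $\alpha\in I$. In particular $Q$ is continuous on $I$, and $Q(I)=K$. The function $q$ is bounded because the Gaussian limit is bounded. The main step is to prove that
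\begin{equation}\label{shift}
A_n(t,\alpha,v)=A_n(t,\alpha,0)+vq(\alpha)+o_P(1)
\end{equation}
uniformly on $J\times I$ and for bounded $v$. This involves levels outside $I$. We reach them by adding about $\sqrt n$ paths to the sample, a change of law that is contiguous in Le Cam's sense.

Since $P(Y(1)>Q(b))=1-b>0$ and paths are right continuous, there are $\gamma>0$ and an interval $J'=[1,1+\delta]\subset J$ such that
\[
D=\Bigl\{\inf_{t\in J'}Y(t)>Q(b)+\gamma\Bigr\}
\]
has probability $p>0$. Fix $z>0$ and let $k=\lfloor z\sqrt n\rfloor$. Add to the sample $k$ independent paths, each conditioned on $D$, and order the $n+k$ paths at random. Relative to an i.i.d.\ sample of size $n+k$, the enlarged sample has density
\[
L=\binom{n+k}{k}^{-1}\sum_{|S|=k}\ \prod_{j\in S}\frac{1_D(X_j)}p.
\]
Let $S,S'$ be independent uniform $k$-element subsets of $\{1,\dots,n+k\}$. Comparing again with sampling with replacement,
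\[
\E L^2=\E\,p^{-|S\cap S'|}\le\Bigl(1+\frac{k}{p(n+k)}\Bigr)^k\le e^{z^2/p}.
\]
By the Cauchy--Schwarz inequality, an event of outer probability $\eta$ for the i.i.d.\ sample has outer probability at most $C\sqrt\eta$ for the enlarged one. So the quantile process of the enlarged sample is asymptotically tight on $J'\times I$.

In particular, with probability tending to one, the quantiles of the enlarged sample on $J'\times I$ all lie below $t^H(Q(b)+\gamma)$, and hence below the added paths. On that event its $\alpha$-quantile is the order statistic of rank $\lceil(n+k)\alpha\rceil$ in the original sample, which is $\tau^n_{\alpha+k\alpha/n}(t)$. It follows that
\[
A_n(t,\alpha,k\alpha/\sqrt n)-A_n(t,\alpha,0)-z\alpha q(\alpha)
\]
is asymptotically tight on $J'\times I$. By Lemma \ref{point} it tends to zero in probability at each point, so it does so uniformly. Now let $z$ run over a fine finite grid. Since $\alpha\ge a$, $q$ is bounded and $A_n$ is monotone in $v$, we obtain \eqref{shift} for $t\in J'$ and $v\ge0$.

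For $v\le0$, use the event $\{\sup_{J'}Y<Q(a)-\gamma\}$. It has positive probability for small $\gamma$ and $\delta$, since $P(Y(1)<Q(a))=a$. The level $\alpha$ now becomes $\alpha-k(1-\alpha)/n$, and the argument is otherwise the same. Finitely many dilates of $J'$ cover $J$, so scaling gives \eqref{shift} in full.

Next let $\alpha,\beta\in I$ with $v=\sqrt n(\alpha-\beta)\in[-1,1]$. By definition,
\[
A_n(1,\alpha,1)-A_n(1,\alpha,0)=A_n(1,\beta,v+1)-A_n(1,\beta,v).
\]
By \eqref{shift}, $q(\alpha)-q(\beta)\to0$ uniformly over such pairs. So $q$ is continuous, and hence bounded away from zero. This proves (B-1).

Finally, \eqref{shift} is \eqref{expA} with $Z_n=-A_n(t,\alpha,0)/q(\alpha)$, and this sequence satisfies the CLT. Lemma \ref{invert} gives \eqref{expB}. Taking $u=0$ proves (B-2), and \eqref{splitB} then gives (B-3).

For the last sentence of the theorem, note that (B-1) and (B-2) for an interval containing $I$ in its interior imply (B-3) for $I$, by asymptotic equicontinuity. \qed

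\section{Proof of Theorem \ref{t3}}

\subsection{A Proposition on Gaussian Half-Spaces}

We use the following standard results on centered Gaussian processes from \cite[Chapters 3 and 11--13]{LT}. Here $\mathcal N(\delta)$ is the covering number for the $L_2$ distance of the process.
\begin{itemize}
\item (Dudley, Fernique) If $\int_0^1\sqrt{\log\mathcal N(\delta)}\,d\delta<\infty$, there is a bounded, uniformly continuous version. For a stationary, mean square continuous process on a compact interval, boundedness implies that this integral is finite.
\item (Sudakov) If there is a bounded, uniformly continuous version, then $\delta^2\log\mathcal N(\delta)\to0$ as $\delta\to0$.
\item (Comparison) The existence of such a version passes to any process with a smaller $L_2$ distance. The expected supremum is also monotone in the $L_2$ distance (Sudakov--Fernique).
\end{itemize}
We also use a theorem of Gin\'e and Zinn \cite[Theorem 3.2]{GZ}; see \cite[Theorem 14.6]{LT}. Let $\varepsilon_j$ be independent random signs, independent of the sample $Y_1,Y_2,\dots$. A pre-Gaussian class $\cC$ of sets, with measurable suprema as here, is Donsker if for every $\eta>0$
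\begin{equation}\label{gz}
\sup_{\substack{C,C'\in\cC\\ P(C\triangle C')<\eta/\sqrt n}}\frac1{\sqrt n}\Bigl|\sum_{j=1}^n\varepsilon_j(1_C-1_{C'})(Y_j)\Bigr|=o_P(1).
\end{equation}

\begin{prop}\label{half}
Let $Y$ be any centered, sample continuous Gaussian process on a compact metric space $E$, with $\E Y(t)^2=1$ for all $t$. Suppose the class of sets $\{Y(t)\le x\}$, $t\in E$, is pre-Gaussian for one value of $x$. Then the class $\cC$ of all sets $\{Y(t)\le x\}$, $t\in E$, $x\in\R$, is Donsker.
\end{prop}

The proof counts sign changes near the points of a net, as in work on hyperplane tessellations \cite{PV,DMS}. To avoid losing a logarithm, we weight each observation by its distance from the hyperplane.

\begin{proof}
\emph{Step 1: entropy.} Let $d$ be the $L_2$ distance of $Y$, with covering numbers $N(\delta)$, and let $r=\E Y(s)Y(t)$. Differentiating the bivariate normal distribution function in $r$ gives
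\[
P\bigl(\{Y(s)\le x\}\triangle\{Y(t)\le x\}\bigr)=\frac1\pi\int_r^1\frac{e^{-x^2/(1+v)}}{\sqrt{1-v^2}}\,dv.
\]
Since $d(s,t)\le\arccos r\le\pi d(s,t)/2$, this yields
\begin{equation}\label{dist}
\frac{e^{-x^2}}{2\pi}\,d(s,t)\le P\bigl(\{Y(s)\le x\}\triangle\{Y(t)\le x\}\bigr)\le\frac{d(s,t)}2.
\end{equation}
Let $G_0(t)$ be the Gaussian process of the given pre-Gaussian class. Its $L_2$ distance is comparable with $\sqrt d$. Let $\Phi$ be the standard normal distribution function. By \eqref{dist}, the $L_2$ distance on $\cC$ is at most a multiple of that of $G_0(t)+B(\Phi(x))$, where $B$ is an independent Brownian motion. Hence $\cC$ is pre-Gaussian.

Sudakov's result for $G_0$ gives $\log N(\delta)=o(1/\delta)$. Dudley's entropy bound \cite[Corollary 2.2.8]{VW} then gives
\begin{equation}\label{omega}
\omega(\theta):=\E\sup_{d(s,t)\le\theta}|Y(s)-Y(t)|=o(\sqrt\theta),\qquad\theta\to0.
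\end{equation}

\emph{Step 2: sign changes near one point.} Fix $0<\gamma<1$ and put $\theta=\gamma/\sqrt n$. The event $\Omega_n=\{\max_{j\le n}\|Y_j\|_E\le\sqrt n\}$ has probability tending to one, since $\E\|Y\|_E^2<\infty$. Fix $t_0\in E$ and $x_0\in\R$. Let $\Delta$ be the largest number of indices $j\le n$ at which $1_{\{Y_j(t)\le x\}}\ne1_{\{Y_j(t_0)\le x_0\}}$, as $(t,x)$ ranges over $d(t,t_0)\le\theta$ and $|x-x_0|\le\theta$. We claim that for large $n$, uniformly in $(t_0,x_0)$,
\begin{equation}\label{flips}
P(\Omega_n\cap\{\Delta>121n\theta\})\le2e^{-n\theta}.
\end{equation}

For $d(t,t_0)\le\theta$ write
\[
Y_j(t)=\bigl(1-\tfrac12d(t,t_0)^2\bigr)Y_j(t_0)+Z_j(t).
\]
The process $Z_j$ is independent of $Y_j(t_0)$, and $\E Z_j(t)^2\le\theta^2$. It is the conditional expectation of $Y_j(\cdot)-Y_j(t_0)$ given $Z_j$, so $\E\sup_tZ_j(t)\le\omega(\theta)$. Put
\[
\lambda_j=\min\Bigl(1,\frac{\theta}{|Y_j(t_0)-x_0|}\Bigr),\qquad \Lambda=\Bigl(\sum_{j\le n}\lambda_j^2\Bigr)^{1/2}.
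\]
On $\Omega_n$ we have $|Y_j(t_0)|\le1/\theta$. If the two indicators differ at $j$, then
\[
|Y_j(t_0)-x_0|\le|Y_j(t)-Y_j(t_0)|+\theta\le|Z_j(t)|+2\theta,
\]
and so $1\le\lambda_j(|Z_j(t)|/\theta+2)$. By the triangle inequality in $\R^n$, on $\Omega_n$,
\begin{equation}\label{root}
\sqrt\Delta\le U+2\Lambda,\qquad U=\frac1\theta\sup_{t,\ |v|_2\le1}\ \sum_{j\le n}v_j\lambda_jZ_j(t).
\end{equation}

Condition on the $\lambda_j$. We bound the mean of $U$ as in Chevet's inequality. Since $\lambda_j\le1$, the squared $L_2$ distance between the sums at $(t,v)$ and $(t',v')$ is at most
\[
2\,\E(Z_1(t)-Z_1(t'))^2+2\theta^2\sum_j\lambda_j^2(v_j-v_j')^2.
\]
This is the squared distance of $\sqrt2\,(Z_1(t)+\theta\sum_jv_j\lambda_jg_j)$, where the $g_j$ are independent standard normal variables, independent of $Z_1$. By comparison, the conditional mean of $U$ is at most $\sqrt2(\omega(\theta)/\theta+\Lambda)$. Each variable in the supremum defining $U$, including the factor $1/\theta$, has variance at most one. So Gaussian concentration shows that, outside an event of probability $e^{-n\theta}$,
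\[
U\le\sqrt2\bigl(\omega(\theta)/\theta+\Lambda\bigr)+\sqrt{2n\theta}.
\]

Next, $\E\lambda_j^2\le(2\pi)^{-1/2}\int_\R\min(1,\theta^2/y^2)\,dy\le2\theta$. Hence $\E e^{\Lambda^2}\le e^{4n\theta}$, and $P(\Lambda^2>5n\theta)\le e^{-n\theta}$. Outside the two exceptional events, \eqref{root} gives
\[
\sqrt\Delta\le\sqrt2\,\omega(\theta)/\theta+10\sqrt{n\theta}.
\]
Since $n\theta=\gamma^2/\theta$, \eqref{omega} shows that $\omega(\theta)/\theta=o(\sqrt{n\theta})$. This proves \eqref{flips}.

\emph{Step 3: verification of \eqref{gz}.} Let $\cC_n$ consist of the sets $\{Y(t_0)\le x_0\}$, with $t_0$ in a minimal $\theta$-net of $(E,d)$ and $x_0\in\theta\mathbb Z\cap[-n,n]$. By Step 1, $\log|\cC_n|=o(\sqrt n)$. For $C=\{Y(t)\le x\}$, let $\bar x$ be the point of $[-n,n]$ nearest to $x$. Choose $\pi C\in\cC_n$ with $d(t,t_0)\le\theta$ and $|\bar x-x_0|\le\theta$. By \eqref{dist}, $P(C\triangle\pi C)\le\theta$ for large $n$.

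On $\Omega_n$, replacing $x$ by $\bar x$ changes no indicator on the sample. So \eqref{flips} and a union bound show that, with probability tending to one, every set $C\triangle\pi C$ contains at most $121\gamma\sqrt n$ sample points.

If $P(C\triangle C')<\eta/\sqrt n$, then $P(\pi C\triangle\pi C')\le(\eta+2)/\sqrt n$. For a fixed such pair in $\cC_n$, Bernstein's inequality gives
\[
P\Bigl(\Bigl|\sum_j\varepsilon_j(1_{\pi C}-1_{\pi C'})(Y_j)\Bigr|>\gamma\sqrt n\Bigr)\le2\exp\Bigl(-\frac{\gamma^2\sqrt n}{2\eta+6}\Bigr).
\]
There are $e^{o(\sqrt n)}$ pairs. Thus the supremum in \eqref{gz} is at most $243\gamma$ with probability tending to one. Since $\gamma$ is arbitrary, \eqref{gz} holds.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\begin{proof}
(i) Fix $\alpha\in I$ and put $G_0(t)=G(t,Q(\alpha))$. By \eqref{dist}, its $L_2$ distance is comparable with $\sqrt d$. After the substitution $\delta\mapsto\delta^2$, finiteness of its entropy integral on $J$ is exactly \eqref{entropy}.

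If the quantile CLT or (A-3) holds, then $G_0$ is bounded on $J$. As $G_0(e^s)$ is stationary, Fernique's theorem gives \eqref{entropy}. Conversely, \eqref{entropy} and Dudley's theorem give the hypothesis of Proposition \ref{half}. So $\cC(\R)$ is Donsker, which is (A-3). Theorem \ref{t2} then gives the quantile CLT for every $I$.

(ii) Gaussian suprema have Gaussian tails, so $2p_1(\lambda)^\rho\le e^{-c\lambda^2}$ for $\lambda\ge\lambda_0$. Use Lemma \ref{blocks} with $m=1$ when $u\ge\lambda_0\sqrt n$, and Proposition \ref{tail} otherwise. This gives
\[
P(\|W_n\|_{J\times I}>u)\le Ce^{-cu^2}\qquad\text{for all }n\text{ and }u>0.
\]
Let $w(t)=t^Hg(t)$ and $g_k=\inf_{J_k}g$. The probability in \eqref{ends} is at most $C\sum_{|k|\ge k_0}e^{-c\eta^2g_k^2}$, for every $n$. Under \eqref{weight} the series converges for each $\eta$. Hence $W_n/w$ is almost surely bounded and \eqref{ends} holds. The CLT follows as in Theorem \ref{t1}.

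Now suppose the weighted CLT holds and $\E Y(1)Y(t)\to0$. Choose $L>1$ so that the variables $G_0(L^k)$, $k\in\mathbb Z$, have pairwise correlations at most $1/2$. Then the variables $G_0(L^k)/g(L^k)$, $1\le k\le m$, have pairwise $L_2$ distances at least $c/g(L^m)$. Total boundedness forces $g(L^m)\to\infty$, and Sudakov's result gives $\log m=o(g(L^m)^2)$. By monotonicity this is \eqref{weight} at infinity. The points $L^{-k}$ give it at zero.
\end{proof}

\section{Proof of Theorem \ref{t4} and Some Applications}

\subsection{Proof of Part (i)}

This is a bracketing argument, in the spirit of \cite{KKZ}. Choose a compact interval $K'$ with $K$ in its interior, such that $F$ is continuously differentiable near $K'$. By Theorem \ref{t2}, it suffices to show that $\cC(K')$ is Donsker.

For small $h$, cut $J\times K'$ into at most $Ch^{-2}$ rectangles with sides at most $h$. Consider one with lower left corner $(t_0,x_0)$. The variable $O=\sup_{0\le s\le h}|X(t_0+s)-X(t_0)|$ has the law of $h^HM$. For every $(t,x)$ in the rectangle, the events $\{Y(t)\le x\}$ and $\{Y(t_0)\le x_0\}$ agree outside
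\[
\{O>h^{H/2}\}\cup\{|X(t_0)-t_0^Hx_0|\le h^{H/2}+Ch\}.
\]
With $h=e^{-z^2}$, this event has probability at most
\[
\epsilon(z)^2:=P(\log M>Hz^2/2)+Ce^{-cz^2}.
\]
So the $L_2$ bracketing numbers satisfy $\log N_{[\,]}(\epsilon(z))\le2z^2+C$ for large $z$. Condition \eqref{logtail} says that $\int^\infty\epsilon(z)\,dz<\infty$. By Fubini's theorem, $\int_0^1\sqrt{\log N_{[\,]}(\epsilon)}\,d\epsilon<\infty$. Ossiander's theorem \cite{O} states that a class with this property is Donsker. \qed

\subsection{Proof of Part (ii)}

We add a Poisson sum to fractional Brownian motion. For other self-similar processes built from point processes, see \cite{OV}.

Let $\beta=\min(H,1-H)$, and for $u\ge0$ put
\[
\Psi(u)=\frac\beta4\sup_{v\ge1}\psi(2v)(1-u/v)_+.
\]
This function is convex and Lipschitz, and it decreases to zero. Hence $\Psi(u)=\int(y-u)_+\,\mu(dy)$ for a finite measure $\mu$ on $(0,\infty)$. Also
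\begin{equation}\label{Psi}
\Psi(u)\le\tfrac\beta4\psi(2u)\quad(u\ge0),\qquad \Psi(u)\ge\tfrac\beta8\psi(4u)\quad(u\ge\tfrac12).
\end{equation}
Let the $\xi_j$ be independent and uniform on $\{-1,0,1\}$, and let $U$ be uniform on $[0,1]$ and independent of them. The process
\begin{equation}\label{phi}
\phi(x)=\sum_{j\in\mathbb Z}\xi_j(1-|x+U-j|)_+
\end{equation}
is stationary, bounded by $1$, and $2$-Lipschitz. Its values at points at least $2$ apart use disjoint pairs of the $\xi_j$.

Take a Poisson process of points $(s_i,y_i,\phi_i)$, $s_i\in\R$, with intensity $ds\,\mu(dy)\,P(d\phi)$. Let $B_H$ be an independent fractional Brownian motion of index $H$, and define
\[
X(t)=B_H(t)+\sum_ie^{y_i+Hs_i}\bigl(\phi_i(te^{-s_i})-\phi_i(0)\bigr).
\]
The $i$th term is at most $2\max(1,t)e^{y_i-\beta|s_i|}$ in absolute value. The mean number of points with $y-\beta|s|/2>u$ is $4\Psi(u)/\beta$, and $\sum_ie^{-\beta|s_i|/2}$ has finite mean. So the series converges uniformly on compact sets, almost surely.

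Invariance of the intensity under shifts of $s$ gives self-similarity. Stationarity and symmetry of $\phi$ give stationary increments and symmetry. The Gaussian summand makes the density of $X(1)$ smooth and positive. If no point has $y-\beta|s|/2>u/2$, then
\[
M\le e^{u/2}\Bigl(\|B_H\|_{[0,1]}+2\sum_ie^{-\beta|s_i|/2}\Bigr).
\]
Markov's inequality and \eqref{Psi} now give the stated tail bound.

It remains to show that the CLT fails. Choose $R\ge1$ with $P(\|X\|_J\ge R)\le1/8$. Let $t<t'$ be in $J$, with $h=t'-t$ small. Let $\mathcal A$ be the set of $(s,y,\phi)$ such that
\[
e^s\le h/2,\qquad e^{y+Hs}\ge R,\qquad \phi(0)=\phi(te^{-s})=0,\qquad \phi(t'e^{-s})=1.
\]
The three arguments of $\phi$ are at least $2$ apart, so the conditions on $\phi$ have probability at least $3^{-6}$. The conditions on $(s,y)$ define a set of measure $H^{-1}\Psi(\log R+H\log(2/h))$. Thus the intensity $m$ of $\mathcal A$ tends to zero with $h$. By \eqref{Psi}, $m\ge c\,\psi(5\log(1/h))$ for small $h$.

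Let $X'$ be $X$ with the points in $\mathcal A$ removed. Since $P(X'\ne X)\le m$, for small $h$ we have
\[
P(X'(t)\le0,\ X'(t')>-R)\ge\tfrac12-\tfrac18-m\ge\tfrac14.
\]
Independently of $X'$, the set $\mathcal A$ contains a point with probability at least $m/2$. In that case $X(t)=X'(t)$ and $X(t')\ge X'(t')+R$. So there is $h_0>0$ such that, for $h\le h_0$,
\[
\E\bigl(G(t,0)-G(t',0)\bigr)^2\ge P(X(t)\le0<X(t'))\ge c\,\psi(5\log(1/h)).
\]
For large $z$, the interval $[1,1+h_0]$ therefore contains at least $h_0e^{z^2}$ points whose pairwise $L_2$ distances for $G(\cdot,0)$ are at least $\sqrt{c\,\psi(5z^2)}$. By hypothesis $\int^\infty\sqrt{\psi(5z^2)}\,dz=\infty$, so the entropy integral diverges. By Fernique's theorem, $G(\cdot,0)$ has no bounded version on $J$. The finite dimensional limit of $W_n(t,1/2)$ is $t^HG(t,0)/F'(0)$, so the CLT fails. \qed

\subsection{Applications}

\subsubsection{Stable Processes}
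Theorem \ref{t4} gives the quantile CLT, for every $I$, for each nondeterministic, cadlag, self-similar, strictly stable process with stationary increments. Indeed, a stable density is smooth and positive on the interior of its support, and the supremum of a bounded stable process has a moment of positive order \cite{ST}. This covers stable subordinators and other skewed strictly stable L\'evy processes, which (A-2) excludes. It also covers the continuous linear and harmonizable fractional stable motions.

\subsubsection{Gaussian Processes}
Condition \eqref{entropy} holds whenever $d(s,t)\le C|s-t|^\beta$ on $J$ for some $\beta>0$. This includes the fractional, bifractional, subfractional and integrated Brownian motions.

Continuity of the paths is not sufficient. Suppose $d(1,e^h)$ is comparable with $(\log(1/h))^{-\gamma}$ as $h\downarrow0$. Such covariances exist by P\'olya's criterion, and $\log N(\delta)$ is then comparable with $\delta^{-1/\gamma}$. The process has a continuous version exactly when $\gamma>1/2$, while the quantile CLT holds exactly when $\gamma>1$.

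\section{Additional Comments on Theorem \ref{t2}}\label{s7}

We show that, for general inputs, ``Donsker'' in (B-2) cannot be replaced by ``pre-Gaussian''. In the example below $X$ is continuous, $X(1)$ has a smooth positive density, (A-5) holds, and $\cC(\R)$ is pre-Gaussian. Yet the quantile CLT fails for every $I$.

Choose a random type $\zeta$ with $P(\zeta=k)=2^{-k}$, $k\ge1$. Given $\zeta=k$, define $\phi$ by \eqref{phi}, now with $\xi_j$ equal to $1$ with probability $2^{-k}$ and to $0$ otherwise. Let $N_k=\exp(k^42^k)$, let $g$ be an independent standard normal variable, and put
\[
X(t)=t^H\bigl(g+\phi(N_\zeta\log t)\bigr),\qquad X(0)=0.
\]
The first three properties are immediate. With $h=|\log(t/t')|$, conditioning on everything but $g$ gives
\begin{align*}
P\bigl(\{Y(t)\le x\}\triangle\{Y(t')\le x\}\bigr)&\le\E|Y(t)-Y(t')|\\
&\le\sigma(h)^2:=2\sum_k4^{-k}\min(1,N_kh).
\end{align*}
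We have
\[
\int_0^\infty\sigma(e^{-z^2})\,dz\le C\sum_k2^{-k}\sqrt{\log N_k}<\infty.
\]
At radius $\sigma(e^{-z^2})+e^{-z^2/2}$, the $L_2$ covering number of $\cC(\R)$ is at most $Ce^{2z^2}$. So $\cC(\R)$ is pre-Gaussian by Dudley's theorem.

Now take $n=k^24^k$ and let $k\to\infty$. The number $m$ of sample paths of type $k$ satisfies $m/(k^22^k)\to1$ in probability. Consider the times in $J$ whose logarithms are multiples of $2/N_k$. There are at least $N_k/3$ of them. At each one, consider the event that $\phi_j(N_k\log t)=1$ for all $m$ paths of type $k$. Given the types and the shifts $U$, these events are independent, and each has probability at least $4^{-km}$. Since $N_k4^{-km}\to\infty$ in probability, one of them occurs with probability tending to one. Let $t^*$ be the first such time.

The time $t^*$ depends only on the types and on the $\phi_j$ of type $k$. Let $F^{(k)}$ be the distribution function of $Y(1)$ given $\zeta=k$, so that $F^{(k)}\to\Phi$. Conditioning on these variables and using Chebyshev's inequality gives, for each fixed $x$,
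\[
\bar\nu_n(t^*,x)=-\frac m{\sqrt n}\bigl(F^{(k)}(x)-\Phi(x-1)\bigr)+O_P(1).
\]
Since $m/\sqrt n\to\infty$, the right side tends to $-\infty$ in probability. Thus (B-2) fails for every $I$. Any limit would be nondegenerate, because the density is continuous and positive. By Theorem \ref{t2}, the quantile CLT fails.

\end{document}
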